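\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\ci}{\!\perp\!\!\!\perp\!}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[]\textit{Proof.}}{\hfill$\Box$\end{trivlist}}

\begin{document}
\title{Variation independent marginal parameterizations for binary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Marginal parameterizations of a binary table have complicated ranges, which hinders their use in regression and in Bayesian inference. We show that all log-mean linear interactions of order two and higher can be kept as coordinates of an analytic bijection between the positive tables and a Euclidean space. The inverse has a closed form, and every graphical model of marginal independence is a coordinate subspace. We then determine, for every non-empty log-mean linear model, whether its defining contrasts admit a variation independent nuisance parameter. They do exactly when their level sets are connected, and a finite sequence of linear programs decides this. Finally, we prove that dependence on the coding of the variables cannot be avoided. Marginal odds ratios, or any other symmetric measures of association, placed on a cycle of pairs admit no variation independent nuisance at all.
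\end{abstract}

\section{Introduction}

Three things are commonly asked of a parameterization of categorical data. The models of interest should be linear, the likelihood should be explicit, and the parameters should be variation independent, so that any combination of values describes a distribution. Log-linear parameters meet all three requirements for undirected graphical models. For marginal models the third has been a persistent obstacle. The multivariate logistic parameter of \citet{gm} fails it with three variables. \citet{br} showed that a hierarchical and complete marginal log-linear parameterization meets it only if its margins are ordered decomposable. Parameterizations of this kind must be tailored to each graph of marginal independence, and for some graphs the known constructions are not variation independent \citep{dr,lmb,er}.

\citet{rll} introduced the log-mean linear parameter. It makes all these graphical models linear and gives the likelihood in closed form. They noted two peculiarities: its range is complicated, as for the other marginal parameterizations, and it depends on which level of each variable is coded as one. The first remains a difficulty for Bayesian work with marginal models \citep{ntl}.

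In this paper we show that the first peculiarity can be removed, and that the second is what makes this possible. In \S\,\ref{sec:lml} we replace the main effects, and nothing else, to obtain a parameterization that meets all three requirements for all graphs at once. We also give a necessary and sufficient condition for an arbitrary set of log-mean linear contrasts to be part of a variation independent parameterization. In \S\,\ref{sec:sym} we prove that no such construction exists for odds ratios or any other symmetric measure, and we list the combinations of properties that a parameterization can have. Section~\ref{sec:app} applies the construction to relative risks and regression graphs.

Our approach follows \citet{rrw}, who kept the relative risk in a $2\times2$ table and looked for a nuisance parameter that varies independently of it. For one graph at a time, variation independence can also be forced by rescaling each coordinate to the interval left free by the earlier ones, an idea pursued by \citet{ev}. The rescaled coordinates, however, are no longer the original measures of association. Our concern is with which measures can be kept.

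\section{Preliminaries}

\subsection{Parameterizations for binary data}

Let $V=\{1,\dots,p\}$, with $p\ge2$, and let $\Pi$ be the set of strictly positive probability tables of a binary vector $X_V$. We identify a cell $x\in\{0,1\}^p$ with the set $\{j:x_j=1\}$. Put $\mu_D=\pr(X_j=1\text{ for all }j\in D)$ and $\mu_\emptyset=1$. By M\"obius inversion, $\pi_D=\sum_{B\supseteq D}(-1)^{|B\setminus D|}\mu_B$. The log-mean linear parameter $\gamma=(\gamma_D)_{D\neq\emptyset}$ is given by
\[
\gamma_D=\sum_{E\subseteq D}(-1)^{|D\setminus E|}\log\mu_E,
\qquad\text{so that}\qquad
\log\mu_D=\sum_{\emptyset\ne E\subseteq D}\gamma_E .
\]
We write $\gamma^+=(\gamma_D)_{|D|\ge2}$. This vector is in bijection with the dependence ratios of \citet{esm},
\begin{equation}\label{eq:tau}
\tau_D=\frac{\mu_D}{\prod_{j\in D}\mu_j}=\exp\sum_{E\subseteq D,\ |E|\ge2}\gamma_E ,
\end{equation}
where $\tau_D=1$ for $|D|\le1$. Each $\gamma_D$ is upward compatible, that is, it depends only on the margin $X_D$. For a matrix $H$ with $k$ linearly independent columns, the log-mean linear model $\Gamma(H)$ consists of the tables with $H^\T\gamma=0$.

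\begin{definition}\label{def:vi}
A parameterization of a model $\mathcal M\subseteq\Pi$ is a homeomorphism from $\mathcal M$ onto an open subset of a Euclidean space. It is variation independent if its range is a product of open intervals. A parameter $a:\mathcal M\to\R^k$ admits a variation independent nuisance in $\mathcal M$ if there are open intervals $I_1,\dots,I_k$, a topological space $N$ and a map $\nu:\mathcal M\to N$ such that $(a,\nu)$ is a homeomorphism onto $I_1\times\dots\times I_k\times N$.
\end{definition}

The space $N$ is left arbitrary so that our negative results are as strong as possible. In our positive results it is Euclidean. The mixed parameterization of \citet{fl} is variation independent and keeps the marginal means, but it measures association by conditional odds ratios.

\subsection{Bidirected graph models}

Let $\G$ be a bidirected graph on $V$. The model $B(\G)$ consists of the tables in $\Pi$ under which, for every set $D$, the subvectors indexed by the connected components of $D$ are mutually independent \citep{ri}. The complete graph gives $B(\G)=\Pi$. We use two known characterizations. A table belongs to $B(\G)$ if and only if $\mu_D=\prod_i\mu_{C_i}$ for every disconnected $D$ with components $C_i$ \citep[Theorem~1]{dr}. This in turn holds if and only if $\gamma_D=0$ for every disconnected $D$ \citep[Theorem~2]{rll}.

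\section{Variation independence of log-mean linear parameters}\label{sec:lml}

\subsection{A closed-form parameterization}

For $j\in V$ and $y\in\{0,1\}^{V\setminus\{j\}}$, let
\begin{equation}\label{eq:q}
q_j(y)=\pr(X_j=1\mid X_i=y_i\text{ for all }i<j,\ \ X_i=1\text{ for all }i>j\text{ with }y_i=1).
\end{equation}

\begin{definition}\label{def:nu}
Let $s_j$ be the unique positive solution of $\sum_y q_j(y)^{s_j}=1$. We put $\nu_j=\log s_j$ and $\nu=(\nu_1,\dots,\nu_p)$.
\end{definition}

If $X_j$ is independent of the other variables, then $\nu_j=-\log(-\log\mu_j)$ up to an additive constant. In general, $\nu_j$ applies the same log-log link to a power mean of the probabilities~(\ref{eq:q}).

For an array $T$ indexed by the cells, let $T(x_j,y)$ denote the entry with $j$th coordinate $x_j$ and other coordinates $y$. Our first result is proved in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:main}
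The map $\pi\mapsto(\nu,\gamma^+)$ is a real-analytic diffeomorphism from $\Pi$ onto $\R^{2^p-1}$. Its inverse is computed as follows. Start from the array $T_0=\tau$ in~(\ref{eq:tau}), and for $j=1,\dots,p$ put $s_j=\exp\nu_j$ and
\begin{gather*}
m_j=\Big[\sum_y\big\{T_{j-1}(1,y)/T_{j-1}(0,y)\big\}^{s_j}\Big]^{-1/s_j},\\
T_j(1,y)=m_jT_{j-1}(1,y),\qquad T_j(0,y)=T_{j-1}(0,y)-m_jT_{j-1}(1,y).
\end{gather*}
Then $\pi=T_p$ and $\mu_j=m_j$.
\end{theorem}

The recursion is the usual fast M\"obius transform with one rescaling at each stage. It takes $O(p2^p)$ operations, so the likelihood is as easy to evaluate as under $\gamma$, and no equation has to be solved for it. The next statement is immediate.

\begin{corollary}\label{cor:graph}
If the rows of $H$ indexed by singletons vanish, then in the coordinates $(\nu,\gamma^+)$ each model $\{H^\T\gamma=c\}$ is an entire affine subspace of $\R^{2^p-1}$. In particular, for every bidirected graph $\G$, the vector $\nu$ and the $\gamma_D$ with $D$ connected and $|D|\ge2$ form an analytic, variation independent parameterization of $B(\G)$.
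\end{corollary}

The corollary also covers context-specific independencies $X_A\ci X_B\mid\{X_C=1_C\}$. Indeed, the interactions of the conditional distribution are the sums $\sum_{E\subseteq C}\gamma_{D\cup E}$, and the independence says that these vanish for all $D\subseteq A\cup B$ meeting both $A$ and $B$.

\subsection{Arbitrary log-mean linear models}

We now let $H$ involve the main effects too. It is convenient to work with vectors $\ell=(\ell_D)_{D\subseteq V}$ such that $\ell_\emptyset=0$. These represent $\log\mu$ and are in linear bijection with $\gamma$. Let $L$ be the subspace of those $\ell$ for which $H^\T\gamma=0$. We say that $\ell$ is strictly decreasing if $\ell_B<\ell_D$ whenever $B\supsetneq D$.

\citet{rll} gave a sufficient condition for $\Gamma(H)$ to be non-empty. The exact condition is a linear program.

\begin{proposition}\label{prop:nonempty}
The following conditions are equivalent:
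(i) $\Gamma(H)$ is non-empty;
(ii) $L$ contains a strictly decreasing vector $\delta^*$;
(iii) $H^\T\gamma$ maps $\Pi$ onto $\R^k$.
Under (ii), for every $\ell$ and all large $t$, the vector $\ell+t\delta^*$ equals $\log\mu$ for some table in $\Pi$.
\end{proposition}
\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by taking $\delta^*=\log\mu$. Under (ii), put $\mu=\exp(\ell+t\delta^*)$. As $t\to\infty$ we have $\mu_B/\mu_D\to0$ for $B\supsetneq D$, and so $\pi_D/\mu_D\to1$. The $\pi_D$ sum to $\mu_\emptyset=1$. This proves the last assertion, which gives (iii).
\end{proof}

Being onto is not enough for a variation independent nuisance to exist. To state the criterion, call a map $D\mapsto\bar D\supseteq D$ a closure if $\bar B=\bar D$ whenever $D\subseteq B\subseteq\bar D$. A set $D$ is active if $D\ne\bar D$, and for active $D$ we put
\[
\Lambda_D(\ell)=\sum_{D\subseteq B\subseteq\bar D}(-1)^{|B\setminus D|}\ell_B .
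\]

\begin{definition}\label{def:red}
The reduction of $H$ starts from the closure $\bar D=V$ and repeats the following step. Choose $\delta\in L$ such that $\Lambda_D(\delta)\ge0$ for every active $D$, with at least one strict inequality, and replace each $\bar D$ by
\begin{equation}\label{eq:tilde}
\tilde D=\bar D\cap\bigcap\{C:\ D\subseteq C\subsetneq\bar D,\ \Lambda_C(\delta)>0\}.
\end{equation}
It stops when there is no such $\delta$, and it succeeds if no active set then remains.
\end{definition}

Each step is a linear program. It yields a new closure with fewer active sets, so there are fewer than $2^p$ steps. The procedure resembles facial reduction in conic programming \citep{bw}. The proof of the next theorem is in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:class}
If $\Gamma(H)$ is non-empty, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H^\T\gamma$ admits a variation independent nuisance in $\Pi$;
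\item[(ii)] $H^\T\gamma$ gives the first $k$ coordinates of a real-analytic diffeomorphism from $\Pi$ onto $\R^{2^p-1}$;
\item[(iii)] the model $\{\pi\in\Pi:H^\T\gamma=c\}$ is connected for every $c\in\R^k$;
\item[(iv)] the reduction of $H$ succeeds.
\end{itemize}
In particular, the outcome of the reduction does not depend on the choices made in it.
\end{theorem}

Thus either all the models parallel to $\Gamma(H)$ are Euclidean spaces, and fit together in one rectangular parameterization, or one of them is disconnected.

For example, $\delta_D=-|D|$ has $\Lambda_D(\delta)=1$ if $|D|=p-1$ and $\Lambda_D(\delta)=0$ for the other active sets. If this vector lies in $L$, the reduction succeeds in one step. Hence $\gamma^+$ can be kept together with all contrasts $\gamma_j-\gamma_1$, so that only one coordinate of $\gamma$ has to be replaced. Models with equal margins are covered in this way.

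More generally, one step suffices if $\Gamma(H)$ contains a table generated by independent necessary factors in the sense of \citet{ems}. By this we mean $X_j=\prod_{S\ni j}U_S$ for independent binary variables $U_S$. For such a table $\delta=\log\mu$ is strictly decreasing, and $\Lambda_D(\delta)=-\log\pr(U_{V\setminus D}=1)\ge0$.

For a failure, take $p=2$ and the non-empty model $\gamma_{12}=\gamma_1+\gamma_2$. Its constraint reads $3\Lambda_\emptyset+\Lambda_{\{1\}}+\Lambda_{\{2\}}=0$, so no step is possible.

\section{Symmetry and marginal independence}\label{sec:sym}

It is natural to ask for a version of Theorem~\ref{thm:main} with odds ratios in place of dependence ratios. We call a continuous real function of a positive $2\times2$ table a symmetric measure if it is unchanged when the levels of both variables are interchanged. Examples are the odds ratio, the covariance, the correlation, the tetrachoric correlation, Cohen's kappa and the risk difference. The two theorems of this section are proved in Appendix~\ref{app:A}.

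\begin{theorem}\label{thm:sym}
Let $F$ be a set of edges of a bidirected graph $\G$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there are symmetric measures $a_e$, each evaluated in the margin $X_e$, such that $(a_e)_{e\in F}$ admits a variation independent nuisance in $B(\G)$;
\item[(ii)] the marginal log odds ratios of the pairs in $F$ are coordinates of a variation independent parameterization of $B(\G)$;
\item[(iii)] $(V,F)$ is a forest, and the vertex set of each of its components is complete in $\G$.
\end{itemize}
\end{theorem}

In the saturated model, therefore, symmetric measures can be kept only on a forest. They can be kept on all the edges of $\G$ only if no two edges meet. By Corollary~\ref{cor:graph}, dependence ratios can be kept on all edges, and on all connected sets, of every graph.

The obstruction is topological and cannot be seen from the range of the measures alone. The odds ratios $9$, $9$ and $1/9$ for the pairs $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ are compatible, as tables with small means show. But no table with these values is palindromic, that is, unchanged when all levels are interchanged \citep{mw}. Such a table would have $\pr(X_1\ne X_2)=\pr(X_2\ne X_3)=1/4$ and $\pr(X_1\neq X_3)=3/4$. A variation independent nuisance would make this set of tables contractible, and the interchange would then have a fixed point in it.

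We can now say exactly what a parameterization $\theta=(\theta_D)_{D\ne\emptyset}$ of $\Pi$ can achieve. Consider four properties:
\begin{itemize}
\item[(V)] $\theta$ is variation independent;
\item[(M)] each main effect $\theta_j$ depends only on the margin $X_j$;
\item[(A)] each $\theta_D$ with $|D|\ge2$ depends only on the margin $X_D$;
\item[(S)] interchanging the levels of $X_j$ changes the sign of $\theta_D$ if $j\in D$, and leaves it unchanged otherwise.
\end{itemize}

\begin{theorem}\label{thm:four}
Let $p\ge3$. Some parameterization has a given set of these properties if and only if the set contains neither $\{\mathrm{V,A,M}\}$ nor $\{\mathrm{V,A,S}\}$. In that case it can be chosen analytic, with closed-form inverse, and such that for every $\G$ the model $B(\G)$ is defined by $\theta_D=0$ for all disconnected $D$.
\end{theorem}

So a variation independent parameterization with marginal associations must give up both marginal main effects and symmetry. The parameterization $(\nu,\gamma^+)$ gives up exactly these two of the four properties.

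\section{Application}\label{sec:app}

In regression the main effects matter, because their differences are log relative risks. These differences can be kept as well, and the variables need not be binary.

Let $u$ range over a finite set $\mathcal U$ of treatment levels, with reference level $u_0$, and let $X_j$ take values in $\{0,\dots,k_j\}$. We allow $p=1$ if $|\mathcal U|\ge2$. For a cell $x$, let $D(x)=\{j:x_j\ne0\}$, and let $x^E$ be $x$ with the entries outside $E$ set to zero. As in \citet{ro} and \citet{lr}, define
\[
\mu(u;x)=\pr(X_{D(x)}=x_{D(x)}\mid u),\qquad
\gamma(u;x)=\sum_{E\subseteq D(x)}(-1)^{|D(x)\setminus E|}\log\mu(u;x^E).
\]
Put $m_j=\pr(X_j=1\mid u_0)$. Let $\beta$ consist of the $\gamma(u;x)$ with $|D(x)|\ge2$ and of the differences $\gamma(u;x)-\log m_j$ with $D(x)=\{j\}$, omitting the $p$ differences that are identically zero. Let
\begin{equation}\label{eq:qgen}
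q_j(u,y)=\pr(X_j\ne0\mid u;\ X_i=y_i\text{ for all }i<j\text{ and for all }i>j\text{ with }y_i\ne0),
\end{equation}
and define $\nu_j=\log s_j$ by $\sum_{u,y}q_j(u,y)^{s_j}=1$. The following result, which contains Theorem~\ref{thm:main}, is proved in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:reg}
The map to $(\nu,\beta)$ is a real-analytic diffeomorphism from the set of all families $\{\pi(\cdot\mid u)\}_{u\in\mathcal U}$ of positive tables onto a Euclidean space. Its inverse is given in closed form by (\ref{eq:T0})--(\ref{eq:m}) below.
\end{theorem}

For binary responses, consider the log relative risks
\[
\log\{\mu_D(u)/\mu_D(u_0)\}=\sum_{\emptyset\ne E\subseteq D}\{\gamma_E(u)-\gamma_E(u_0)\}\qquad(D\ne\emptyset,\ u\ne u_0).
\]
Together with $\gamma^+(u_0)$ they are an invertible linear function of $\beta$. Hence the relative risks of all responses and of all their products, the baseline associations and $\nu$ are variation independent. Each may be given any regression model in further covariates, and the fitted probabilities are always valid. For $p=1$, with relative risks $\rho_u$ and $\rho_{u_0}=1$, the inverse is
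\[
\pr(X=1\mid u)=\rho_u\Big/\Big(\sum_{u'}\rho_{u'}^{\,s}\Big)^{1/s},\qquad s=e^\nu.
\]
For a single response, a different nuisance was found by \citet{rrw} for two levels and by \citet{yin} for more. Its inverse requires a root of a polynomial equation of degree $|\mathcal U|$.

Regression graphs \citep{ml} are covered too. For one block of binary responses, let $u$ be the vector of preceding variables and let $\mathrm{pa}(D)$ be the set of parents of the responses in $D$. The model requires that $\pi(\cdot\mid u)\in B(\G)$ for all $u$, and that $\mu_D(u)$ depend only on $u_{\mathrm{pa}(D)}$ for all $D$. Since $\mathrm{pa}(E)\subseteq\mathrm{pa}(D)$ for $E\subseteq D$, the second requirement is equivalent to the same one on $\gamma_D(u)$. All the constraints are thus linear in $\beta$. Applying Theorem~\ref{thm:reg} block by block, we obtain one variation independent parameterization in which every regression graph model with the given ordered blocks is a linear subspace.

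\section{Discussion}

In the coordinates $(\nu,\gamma^+)$, maximum likelihood estimation in a bidirected graph model is an unconstrained problem with an explicit objective function. A weighted least squares projection of the saturated estimate onto a model always gives a valid table. Independent priors on the coordinates induce a prior on every $B(\G)$, with no truncation and no graph-dependent normalizing constant. Under these priors an interaction has the same meaning and the same distribution in all the graphs in which it appears.

Some limitations remain. The nuisance $\nu$ depends on the order of the variables and, as Theorem~\ref{thm:four} requires, it is not upward compatible. Computing it from a table means solving $p$ monotone scalar equations. A change of coordinates does not remove local maxima of the likelihood. We have a closed-form inverse in Theorems~\ref{thm:main} and~\ref{thm:reg}, but not for every $H$ allowed by Theorem~\ref{thm:class}. Finally, we have not treated general acyclic directed mixed graphs, in which a bidirected edge may join different blocks.

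\appendix
\section{Proofs of technical results}\label{app:A}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:reg}}

We use the notation of \S\,\ref{sec:app}. Theorem~\ref{thm:main} is the case $|\mathcal U|=1$ and $k_1=\dots=k_p=1$.

\begin{lemma}\label{lem:norm}
Let $r_1,\dots,r_n>0$, with $n\ge2$. The function $s\mapsto(\sum_ir_i^s)^{-1/s}$ has positive derivative and maps $(0,\infty)$ onto $(0,1/\max_ir_i)$.
\end{lemma}
\begin{proof}
The derivative of its logarithm is $-s^{-2}\sum_iw_i\log w_i>0$, where $w_i=r_i^s/\sum_hr_h^s$. The function tends to $0$ as $s\to0$, because $n\ge2$, and to $1/\max_ir_i$ as $s\to\infty$.
\end{proof}

Define the array
\begin{equation}\label{eq:T0}
T_0(u;x)=\mu(u;x)\Big/\prod_{j\in D(x)}m_j=\exp\sum_{\emptyset\ne E\subseteq D(x)}\beta(u;x^E),
\end{equation}
where the omitted entries of $\beta$ count as zero. It is a function of $\beta$ alone, and it is positive for every real vector $\beta$.

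We use two kinds of linear operator on arrays. The operator $S_j(m)$ multiplies the entries with $x_j\ne0$ by $m$. The operator $\Delta_j$ replaces $T(u;0,y)$ by $T(u;0,y)-\sum_{h\ge1}T(u;h,y)$ and leaves the other entries unchanged. Operators with different indices commute. For arbitrary $\beta$ and $m\in(0,\infty)^p$, put
\begin{equation}\label{eq:Tj}
T_j=\Delta_jS_j(m_j)T_{j-1}\qquad(j=1,\dots,p).
\end{equation}

We claim that $(m,\beta)$ is the parameter of a family of positive tables if and only if $T_1,\dots,T_p$ are all positive, and that then $T_p=\pi$. Suppose first that it is such a parameter. The array $P_j=\Delta_j\cdots\Delta_1\mu$ has entries
\[
P_j(u;x)=\pr(X_i=x_i\text{ for all }i\le j\text{ and for all }i>j\text{ with }x_i\ne0\mid u)>0,
\]
and $P_j=S_{j+1}(m_{j+1})\cdots S_p(m_p)T_j$ by commutation. So $T_j$ is positive and $T_p=P_p=\pi$. Conversely, suppose that $T_p$ is positive. We have
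\[
\Delta_1^{-1}\cdots\Delta_p^{-1}T_p=S_1(m_1)\cdots S_p(m_p)T_0 .
\]
At $(u;0,\dots,0)$ this identity says that $\sum_xT_p(u;x)=1$, so $T_p$ is a family of tables. The left side is then its mean parameter, and the identity shows that its parameter is $(m,\beta)$. This proves the claim.

Suppose that $T_{j-1}$ is positive, and put
\[
r_j(u,y)=\sum_{h\ge1}T_{j-1}(u;h,y)\big/T_{j-1}(u;0,y).
\]
These ratios depend only on $\beta,m_1,\dots,m_{j-1}$. By (\ref{eq:Tj}), $T_j$ is positive if and only if $m_j<1/\max r_j$. The range of $(m,\beta)$ is therefore described as follows: $\beta$ is arbitrary, and successively $0<m_j<1/\max r_j$.

By Lemma~\ref{lem:norm}, the successive substitutions
\begin{equation}\label{eq:m}
m_j=\Big\{\sum_{u,y}r_j(u,y)^{s_j}\Big\}^{-1/s_j},\qquad s_j=\exp\nu_j,
\end{equation}
give a bijection from the Euclidean space of all $(\nu,\beta)$ onto this range. It is analytic, and its Jacobian matrix is triangular with positive diagonal. The correspondence between $(m,\beta)$ and $\pi$ is analytic in both directions.

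It remains to identify $\nu$. The relation between $P_{j-1}$ and $T_{j-1}$ gives
\[
m_jr_j(u,y)=\sum_{h\ge1}P_{j-1}(u;h,y)\big/P_{j-1}(u;0,y)=q_j(u,y).
\]
So (\ref{eq:m}) is equivalent to $\sum_{u,y}q_j(u,y)^{s_j}=1$, as required.

\subsection*{Proof of Theorem~\ref{thm:class}}

Given a closure, define
\[
\omega_D(\ell)=\sum_{D\subseteq B\subseteq\bar D}(-1)^{|B\setminus D|}\exp(\ell_B-\ell_{\bar D}),\qquad
\Omega=\{\ell:\omega_D(\ell)>0\text{ for all }D\}.
\]
If $D$ is not active, then $\omega_D=1$. For the initial closure $\Omega$ is the range of $\log\mu$, and if no set is active it is the whole space. M\"obius inversion on the interval $[D,\bar D]$ gives
\begin{equation}\label{eq:inv}
\ell_D-\ell_{\bar D}=\sum_{D\subseteq C\subsetneq\bar D}\Lambda_C(\ell),\qquad
\exp(\ell_D-\ell_{\bar D})=\sum_{D\subseteq B\subseteq\bar D}\omega_B(\ell).
\end{equation}
In particular, $\ell_D>\ell_{\bar D}$ whenever $\ell\in\Omega$ and $D$ is active.

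\begin{lemma}\label{lem:step}
Let $\delta$ be as in Definition~\ref{def:red}. Then (\ref{eq:tilde}) is a closure with fewer active sets. If $\tilde\Omega$ is its domain, then $\Omega\subseteq\tilde\Omega$, and there is a real-analytic diffeomorphism from $\Omega$ onto $\tilde\Omega$ that moves each point by a multiple of $\delta$.
\end{lemma}
\begin{proof}
If $D\subseteq B\subseteq\tilde D$, then $\bar B=\bar D$ and the same sets $C$ occur in (\ref{eq:tilde}) for $B$ and for $D$. So $\tilde B=\tilde D$, and we have a closure. No set becomes active, and every $C$ with $\Lambda_C(\delta)>0$ ceases to be active. By (\ref{eq:inv}), for $D\subseteq B\subseteq\bar D$,
\begin{equation}\label{eq:delta}
\delta_B=\delta_D\ \text{ if }B\subseteq\tilde D,\qquad \delta_B<\delta_D\ \text{ otherwise}.
\end{equation}

We first show that $\omega_D(\ell+t\delta)\ge\omega_D(\ell)$ for $\ell\in\Omega$ and $t\ge0$. Fix an inactive set $K$ and consider the sets $D$ with $\bar D=K$. By (\ref{eq:inv}), adding $t\delta$ multiplies $\exp(\ell_D-\ell_K)$ by the product, over the active $C$ with $\bar C=K$, of the factors
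\[
1+c_C\,1(D\subseteq C),\qquad c_C=\exp\{t\Lambda_C(\delta)\}-1\ge0 .
\]
One such factor changes $\omega_D$ into $\omega_D+c_C\sum_{B\subseteq K:\,B\cap C=D}\omega_B$. To verify this, sum the new values over the interval $[D,K]$ and use (\ref{eq:inv}). Applying the factors one at a time proves the inequality.

Next, substituting (\ref{eq:inv}) into the definition of $\tilde\omega_D$ gives
\[
\tilde\omega_D(\ell)=\exp(\ell_{\bar D}-\ell_{\tilde D})\sum_{B\subseteq\bar D:\,B\cap\tilde D=D}\omega_B(\ell),
\]
so $\Omega\subseteq\tilde\Omega$. By (\ref{eq:delta}), the set $\tilde\Omega$ is a union of lines parallel to $\delta$. For $\ell\in\tilde\Omega$, (\ref{eq:delta}) also gives
\[
e^{-t\delta_D}\sum_{D\subseteq B\subseteq\bar D}(-1)^{|B\setminus D|}\exp(\ell_B+t\delta_B)\ \longrightarrow\ \exp(\ell_{\tilde D})\,\tilde\omega_D(\ell)>0\qquad(t\to\infty).
\]
Hence $\ell+t\delta\in\Omega$ for large $t$. On the other hand, $\delta_C>\delta_{\bar C}$ for some active $C$, so $\ell+t\delta\notin\Omega$ for very negative $t$. Thus each of these lines meets the open set $\Omega$ in a half-line $t>t_*$, with $t_*$ finite.

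On $\Omega$ put $g=\sum_D1/\omega_D$. Along each half-line $g$ is non-increasing, and it tends to infinity as $t\downarrow t_*$ because some $\omega_D$ vanishes at $t_*$. So $t\mapsto t-g(\ell+t\delta)$ has derivative at least one and maps $(t_*,\infty)$ onto $\R$. The analytic map $\ell\mapsto\ell-g(\ell)\delta$ is therefore a bijection from $\Omega$ onto $\tilde\Omega$. Its Jacobian determinant is $1-\delta^\T\nabla g\ge1$.
\end{proof}

Consider any run of the reduction, and from now on let $\Omega$ refer to its final closure. Every $\delta$ used lies in $L$. So Lemma~\ref{lem:step} gives an analytic diffeomorphism from $\Pi$ onto $\Omega$ that preserves $H^\T\gamma$, and it shows that $\Omega$ contains the range of $\log\mu$. If the run succeeds, $\Omega$ is the whole space, and a linear change of coordinates gives (ii). Clearly (ii) implies (i). Under (i) all non-empty level sets are homeomorphic to $N$, which is connected because $\Pi$ is. With Proposition~\ref{prop:nonempty} this gives (iii). It remains to show that (iii) is false if the run fails.

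Suppose then that $n\ge1$ sets remain active, and write $\Lambda=(\Lambda_D)$ for the corresponding linear map into $\R^n$. It is onto: given $v\in\R^n$, put $\ell_D=\sum_{D\subseteq C\subsetneq\bar D}v_C$ and subtract the constant $\ell_\emptyset$. By (\ref{eq:inv}), each $\omega_D$ is an analytic function of $v=\Lambda(\ell)$, and for active $D$ it satisfies $\omega_D=v_D+O(\|v\|^2)$ near zero.

Since the run has stopped, the subspace $\Lambda(L)$ contains no non-zero vector with non-negative entries. By compactness there is $\kappa>0$ such that $\min_Dv_D\le-\kappa\|v\|$ on $\Lambda(L)$. We can thus fix $\rho>0$ so that $\min_D\omega_D<0$ at every $v\in\Lambda(L)$ with $\|v\|=\rho$. For small $\varepsilon>0$ the same holds at all the points $v+(\varepsilon,\dots,\varepsilon)$, while every $\omega_D$ is positive at $(\varepsilon,\dots,\varepsilon)$.

Choose $\ell^0$ with $\Lambda(\ell^0)=(\varepsilon,\dots,\varepsilon)$. The level set $\Omega\cap(\ell^0+L)$ contains $\ell^0$, and it contains no $\ell$ with $\|\Lambda(\ell-\ell^0)\|=\rho$. By Proposition~\ref{prop:nonempty} it contains $\ell^0+t\delta^*$ for all large $t$. Moreover $\Lambda(\delta^*)\ne0$ by (\ref{eq:inv}), because $\delta^*$ is strictly decreasing. So the level set has points with $\|\Lambda(\ell-\ell^0)\|$ on both sides of $\rho$, and it is disconnected. The corresponding level set in $\Pi$ is homeomorphic to it, which contradicts (iii).

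\subsection*{A parameterization that keeps the margins of blocks}

The positive parts of Theorems~\ref{thm:sym} and~\ref{thm:four} rest on one construction. Let $K_1,\dots,K_r$ be an ordered partition of $V$, and let $\mathcal D$ be the family of sets that meet at least two blocks. For non-empty $D$, let $K$ be the last block that meets $D$, and define $w_D$ recursively by
\begin{equation}\label{eq:w}
\mu_D=\sum_{E\subseteq D\setminus K}\mu_E\,w_{D\setminus E}.
\end{equation}
Thus $w_D=\mu_D$ for $D\subseteq K$. If the blocks are singletons, (\ref{eq:w}) is the usual recursion for the joint cumulants, and part (a) below is then their classical vanishing property. We write $\Pi_K$ for the set of positive tables of $X_K$.

\begin{lemma}\label{lem:blocks}
(a) If every block is complete in $\G$, then $\pi\in B(\G)$ if and only if $w_D=0$ for all disconnected $D$.

(b) There is a real-analytic diffeomorphism $\pi\mapsto(\pi_{K_1},\dots,\pi_{K_r},z)$ from $\Pi$ onto $\Pi_{K_1}\times\dots\times\Pi_{K_r}\times\R^{\mathcal D}$, with closed-form inverse, such that each $z_D$ is a positive multiple of $w_D$.

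(c) If the blocks are singletons, then $z$ transforms as in (S).
\end{lemma}
\begin{proof}
(a) Say that $D$ factorizes if $\mu_D$ is the product of the $\mu_C$ over its components $C$. Let $D$ be disconnected, and suppose that all its disconnected proper subsets factorize and have $w=0$. By induction on $|D|$, it suffices to show that $D$ factorizes if and only if $w_D=0$.

The complete set $D\cap K$ lies in a single component $C$ of $D$. Put $D'=D\setminus C$. A term of (\ref{eq:w}) with $E\ne\emptyset$ vanishes unless $D\setminus E$ is connected, and hence unless $E=D'\cup E'$ with $E'\subseteq C\setminus K$. For such $E$ we have $\mu_E=\mu_{D'}\mu_{E'}$. Therefore
\[
\mu_D=w_D+\mu_{D'}\sum_{E'\subseteq C\setminus K}\mu_{E'}w_{C\setminus E'}=w_D+\mu_{D'}\mu_C ,
\]
and the assertion follows because $D'$ factorizes.

(b) We add one block at a time. Let $K=K_i$ and $A=K_1\cup\dots\cup K_{i-1}$, with $i\ge2$, and fix positive tables $\pi_A$ and $\pi_K$. Let $w\in\R^n$ collect the $w_D$ for which $D\subseteq A\cup K$ meets both $A$ and $K$. The system (\ref{eq:w}) is unitriangular. So $w$ is an affine coordinate on the real arrays with margins $\pi_A$ and $\pi_K$, and $w=0$ gives their product. These arrays can thus be written as
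\[
\pi_A(x_A)\,\pi_K(x_K)\,\{1-b_x(w)\},
\]
where the $b_x$ are linear forms with coefficients rational in $\pi_A$ and $\pi_K$. For $w\ne0$ the values $b_x(w)$ are not all zero and have mean zero under the product table. Hence $h(w)=\max_xb_x(w)>0$. The array is positive if and only if $h(w)<1$.

Put $w=z/\varphi(z)$, where $\varphi(z)=\log\sum_x\exp b_x(z)>h(z)\ge0$. The quantity $\varphi(z)-z^\T\nabla\varphi(z)$ is the entropy of the distribution proportional to $\exp b_x(z)$, so it is positive. Consequently, for $z\ne0$, the function $t\mapsto t/\varphi(tz)$ increases from $0$ to $1/h(z)$. The map $z\mapsto w$ is therefore a bijection from $\R^n$ onto $\{h<1\}$. Its Jacobian determinant is $\varphi^{-n-1}(\varphi-z^\T\nabla\varphi)>0$, and it is jointly analytic in $(\pi_A,\pi_K,z)$. Induction on $i$ proves (b).

(c) Cumulants of order at least two transform as in (S). Interchanging the levels of a variable and making these sign changes merely permutes the values $b_x$. So $\varphi$ is unchanged, and $z$ transforms in the same way as $w$.
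\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sym}}

Assume (iii), and take as blocks the vertex sets of the components of $(V,F)$. By Lemma~\ref{lem:blocks}, $B(\G)$ is the product of the sets $\Pi_{K_i}$ and a Euclidean space. In each block, take as margins the singletons, then the edges of its tree, and then the block itself if it has not yet appeared. This sequence is ordered decomposable. The associated hierarchical and complete marginal log-linear parameterization is therefore smooth and variation independent \citep[Theorems~2 and~4]{br}, and it contains the required log odds ratios. This gives (ii), which clearly implies (i).

To deduce (iii) from (i) we use a theorem of P.~A.~Smith: the fixed point set of a continuous involution of a finite-dimensional contractible metric space has the mod 2 \v{C}ech cohomology of a point \citep[Chap.~III, \S\,7]{bre}. In particular, it is non-empty and connected.

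Assume (i), with intervals $I_e$ and nuisance space $N$. Let $\sigma$ be the involution of $B(\G)$ that interchanges the levels of all the variables. By Corollary~\ref{cor:graph}, $B(\G)$ is contractible, and so is its factor $N$. Hence the level sets $\{a_e=c_e\}$ of one measure, and the joint level sets $\{a=c\}$, are contractible for all $c_e\in I_e$. They are invariant under $\sigma$. So the palindromic tables in each of them form a non-empty connected set.

In a palindromic table every variable is uniform, and the margin of a pair $e=\{j,k\}$ is determined by $d_e=\pr(X_j\ne X_k)\in(0,1)$. For $e\in F$, let $f_e(d_e)$ be the value of $a_e$ at this margin. Every value of $d_e$ occurs in a palindromic table of $B(\G)$, as we see by making the other variables independent and uniform. Thus $f_e$ maps $(0,1)$ into $I_e$. For each $c_e\in I_e$, the set $f_e^{-1}(c_e)$ is the image under $d_e$ of the palindromic part of $\{a_e=c_e\}$, so it is a non-empty interval.

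A continuous function whose level sets are intervals is monotone. So $f_e$ is monotone and onto the open interval $I_e$. Given $\varepsilon\in(0,1)$, the interval $I_e$ has points on both sides of $f_e(\varepsilon)$. We can therefore choose $c_e$ so that $f_e(d)=c_e$ forces $d<\varepsilon$, and we can also choose it so that $f_e(d)=c_e$ forces $d>\varepsilon$.

If (iii) fails, there is a path in $F$ with at least two edges whose endpoints $j$ and $k$ are either joined in $F$ or not joined in $\G$. For the edges of the path, choose $c_e$ to force $d_e<1/(2p)$. If $\{j,k\}\in F$, choose $c_{\{j,k\}}$ to force $d_{\{j,k\}}>1/2$. Choose the remaining $c_e$ arbitrarily, and take a palindromic table in $\{a=c\}$. The triangle inequality along the path gives $d_{\{j,k\}}<1/2$. This is a contradiction if $\{j,k\}\in F$. It is also a contradiction if $j$ and $k$ are not joined in $\G$, for then $X_j$ and $X_k$ are independent and uniform.

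\subsection*{Proof of Theorem~\ref{thm:four}}

Under (A) and (S), the coordinates $\theta_{12}$, $\theta_{23}$ and $\theta_{13}$ are symmetric measures. Under (V) they would admit a variation independent nuisance in $\Pi$, contrary to Theorem~\ref{thm:sym}.

Suppose next that (V), (A) and (M) hold. We show that $(\theta_j,\theta_k,\theta_{jk})$ determines the margin of $(X_j,X_k)$. Let $\Phi$ be the set of $2\times2$ tables at which these three coordinates take given values, and let $n=2^p-4$. The tables of $\Pi$ with margin in $\Phi$ form a set homeomorphic to $\R^n$, by (V). Splitting a table into its margin and its conditional distributions shows that the same set is homeomorphic to $\Phi\times\R^n$. So $\Phi$ is path-connected. If it had two points it would contain an arc, and $\R^{n+1}$ would embed in $\R^n$, which is impossible by invariance of domain.

Now take three palindromic $2\times2$ tables with $d_{\{1,2\}}=d_{\{2,3\}}=1/5$ and $d_{\{1,3\}}=4/5$. Their one-way margins are uniform, so they assign consistent values to $\theta_1$, $\theta_2$ and $\theta_3$. By (V), some $\pi\in\Pi$ has all the six coordinate values that they prescribe. It then has these three tables as margins, which violates the triangle inequality.

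Every other set of properties is contained in $\{\mathrm{V,A}\}$, $\{\mathrm{M,A,S}\}$ or $\{\mathrm{V,M,S}\}$. The first is attained by $(\nu,\gamma^+)$, by Theorem~\ref{thm:main}. For the other two, use singleton blocks in Lemma~\ref{lem:blocks} and put $\theta_j=\log\{\mu_j/(1-\mu_j)\}$. For $|D|\ge2$, take $\theta_D=w_D$ to obtain $\{\mathrm{M,A,S}\}$, and $\theta_D=z_D$ to obtain $\{\mathrm{V,M,S}\}$. In all three cases the inverse has a closed form, and $B(\G)$ is defined by the vanishing of the coordinates indexed by the disconnected sets.

\end{document}
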